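\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Geo}{\mathrm{Geo}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{A Short Proof of Asymptotic Equivalence\\ for a Stationary Quantum Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gauge invariant stationary quantum Gaussian time series is parametrized by
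a quantum spectral density. Nussbaum and Szko{\l}a proved that over Sobolev
balls of smoothness $\alpha>1/2$, a regression model with independent
geometric observations is asymptotically at least as informative as this time
series. For finite dimensional sets of spectral densities they proved a
converse. We obtain both bounds from one elementary principle: up to a small
Hilbert--Schmidt error, the Toeplitz symbol of the time series and the
diagonal symbol of the regression are each a compression of a slightly larger
copy of the other. The converse then needs no estimation theory, and it holds
on the whole Sobolev ball. We also prove the Gaussian white noise
approximation for $\alpha>1$ directly, using a one-dimensional quantile
coupling in place of the Hungarian construction.
\end{abstract}

\tableofcontents

\section{Main Results}

\subsection{Introduction}

We begin with the classical background. In a smooth parametric model, a
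stationary Gaussian time series is locally asymptotically normal \cite{D73}.
When the whole spectral density is unknown, one looks instead for a simpler
experiment whose Le Cam distance from the given one tends to zero. Golubev,
Nussbaum and Zhou \cite{GNZ} found such an experiment for Sobolev smoothness
$\alpha>1/2$. It consists of independent centered normal variables whose
variances are local averages of the spectral density. Their upper bound embeds
the Toeplitz covariance matrix approximately in a larger circulant. Their
converse uses localization and is not constructive. The further passage from
exponential family regression to Gaussian white noise is due to Grama and
Nussbaum \cite{GN}, and rests on a functional Hungarian construction.

For families of quantum states, Le Cam's distance is defined with channels in
place of Markov kernels; see \cite{GJ,KG}, and \cite{BGN} for a nonparametric
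application. The quantum time series considered here appears in Mosonyi's work
on hypothesis testing \cite{Mos}. Nussbaum and Szko{\l}a \cite{NS} identified
its classical counterparts, a geometric regression and a white noise model.
For the upper bound they expand the quantum relative entropy in a
noncommutative power series, and compare different sample sizes through
negative binomial experiments. For the lower bound they construct a two-stage
estimator from number operators, prove its uniform asymptotic normality, and
apply a globalization theorem of Le Cam. This confines their converse to
finitely many parameters.

The purpose of this paper is to prove their theorems by a shorter route. The
comparison of the time series with the regression has three steps.
\begin{enumerate}
\item The states are Gaussian mixtures of coherent states. Their trace
distance is therefore bounded by a distance between ordinary normal laws, and
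it is enough to compare symbol matrices.
\item Deleting $r$ coordinates makes a circulant nearly Toeplitz. Overlapping
the two ends of a Toeplitz matrix along $r$ coordinates makes it nearly
circulant. In both cases the error is $O(r^{1/2-\alpha})$.
\item For fixed $r$, the $r$ lost observations can be simulated one at a time
from their neighbors.
\end{enumerate}

Several ingredients are borrowed. The mixture representation is that of
Glauber and Sudarshan \cite{Gl,Su}; other bounds on the trace distance of
Gaussian states in terms of their covariances are in \cite{Ho24,CMMP}. The
deletion in step 2 comes from \cite{GNZ}, and its realization by a unitary and
a partial trace from \cite{NS}. The overlap map is smooth periodization
\cite{Wi}, with a window of the kind used in \cite{PB}. Simulating an
additional observation from an estimate goes back to Le Cam \cite{LC}. In the
white noise part, the coupling of likelihood ratios and the sample splitting
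follow \cite{N96,GN}, quantile transforms of binned counts appear in
\cite{BCLZ}, and the coupling inequality is a version of one by Chatterjee
\cite{Ch}. To our knowledge, the use of periodization to bound a deficiency is
new, as is the resulting nonparametric converse. Beyond textbook facts on
coherent states, channels, sufficiency and Pinsker's inequality, everything we
use is proved below.

\subsection{Gaussian states}

We realize an $n$-mode system on the Fock space
$\ell^2(\bZ_+^n)=\ell^2(\bZ_+)^{\otimes n}$, with number basis $(e_x)$. Inner
products are conjugate linear in the first argument. The coherent vectors
\[
\psi_z=e^{-|z|^2/2}\sum_{x\in\bZ_+^n}\ \prod_{j=1}^n\frac{z_j^{x_j}}{\sqrt{x_j!}}\;e_x,
\qquad z\in\bC^n,
\]
span a dense subspace. They satisfy $\psi_{z\oplus z'}=\psi_z\otimes\psi_{z'}$ and
\begin{align}
\langle\psi_z,\psi_w\rangle&=\exp\bigl(\langle z,w\rangle-|z|^2/2-|w|^2/2\bigr),
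\label{eq:overlap}\\
\langle\psi_z,W(u)\psi_z\rangle&=\exp\bigl(-|u|^2/4-i\sqrt2\operatorname{Im}\langle u,z\rangle\bigr),
\label{eq:weyl}
\end{align}
where $W(u)$, $u\in\bC^n$, are the Weyl unitaries. A density operator $\rho$
is determined by its characteristic function $u\mapsto\Tr\rho W(u)$; see
\cite{Ho} for this background. For a Hermitian matrix $A\geq I$, the centered
gauge invariant Gaussian state $\fN_n(0,A)$ with \emph{symbol} $A$ is defined by
\begin{equation}
\Tr\,\fN_n(0,A)W(u)=\exp\bigl(-\langle u,Au\rangle/4\bigr).\label{eq:char}
\end{equation}

\subsection{The asymptotic setup}

For a real function $a$ on $[-\pi,\pi]$ put
\[
a_k=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ik\omega}a(\omega)\,d\omega,\qquad
A_n(a)=(a_{t-s})_{s,t=1}^n .
\]
Divide $[-\pi,\pi)$, from left to right, into $n$ half-open intervals
$I_{j,n}$ of equal length, and let $J_{j,n}(a)$ be the mean of $a$ over
$I_{j,n}$. Let $\Geo(p)$ be the law with weights $(1-p)p^x$, $x\in\bZ_+$, and
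set $p(\lambda)=(\lambda-1)/(\lambda+1)$. If $X\sim\Geo(p(\lambda))$, then
$2X+1$ has mean $\lambda$ and variance $\lambda^2-1$.

Given a set $\Theta$ of spectral densities $a>1$, the quantum time series and
the geometric regression are the experiments
\[
\cE_n=\bigl(\fN_n(0,A_n(a)),\ a\in\Theta\bigr),\qquad
\cF_n=\Bigl(\bigotimes_{j=1}^n\Geo\bigl(p(J_{j,n}(a))\bigr),\ a\in\Theta\Bigr).
\]
In the white noise experiment $\cG_n$ one observes, with $B$ a Brownian motion,
\[
dY_\omega=\arccosh(a(\omega))\,d\omega+(2\pi/n)^{1/2}dB_\omega,\qquad
\omega\in[-\pi,\pi].
\]
The parameter sets are those of \cite{NS}:
\begin{align*}
\Theta_1(\alpha,M)&=\Bigl\{a:\ a_0^2+\sum_{k\in\bZ}|k|^{2\alpha}|a_k|^2\leq M,\ \ a\geq1+M^{-1}\Bigr\},\\
\Theta_2(d,M)&=\Bigl\{a:\ a_k=0\text{ for }|k|>d,\ \ \sum_{|k|\leq d}|a_k|^2\leq M,\ \ a\geq1+M^{-1}\Bigr\}.
\end{align*}

\subsection{Quantum Le Cam distance}

Let $\cE=(\rho_a,\,a\in\Theta)$ and $\cF=(\sigma_a,\,a\in\Theta)$ be families
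of density operators or of probability densities, and let $\|\cdot\|_1$ be the
trace norm or the $L^1$ norm accordingly. Then
\[
\delta(\cE,\cF)=\inf_{\Phi}\sup_{a\in\Theta}\|\Phi(\rho_a)-\sigma_a\|_1,\qquad
\Delta(\cE,\cF)=\max\{\delta(\cE,\cF),\delta(\cF,\cE)\}.
\]
Here $\Phi$ ranges over channels, that is, completely positive linear maps
which preserve the trace or the integral. Markov kernels, measurements, state
preparations, unitary conjugations and partial traces are channels. Since
channels contract $\|\cdot\|_1$, the deficiency $\delta$ obeys the triangle
inequality.

\subsection{Main theorems}

The first two statements are Theorems 1.1 and 1.2 of \cite{NS}.

\begin{theorem}\label{thm:upper}
Let $\Theta=\Theta_1(\alpha,M)$ with $\alpha>1/2$ and $M>1$. Then
$\delta(\cF_n,\cE_n)\to0$.
\end{theorem}

\begin{theorem}\label{thm:gwn}
Let $\Theta=\Theta_1(\alpha,M)$ with $\alpha>1$ and $M>1$. Then
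$\Delta(\cF_n,\cG_n)\to0$.
\end{theorem}

Our converse needs no more than the hypotheses of Theorem \ref{thm:upper}.

\begin{theorem}\label{thm:lower}
Let $\Theta=\Theta_1(\alpha,M)$ with $\alpha>1/2$ and $M>1$. Then
$\delta(\cE_n,\cF_n)\to0$. Consequently $\Delta(\cE_n,\cF_n)\to0$.
\end{theorem}

Since $\Theta_2(d,M)\subset\Theta_1(2,M\max(1,d^4))$, the triangle inequality
gives the following result. Its second case contains Theorem 1.3 and
Corollary 1.4 of \cite{NS}.

\begin{corollary}
Let $M>1$. If $\Theta=\Theta_1(\alpha,M)$ with $\alpha>1$, or if
$\Theta=\Theta_2(d,M)$ with an integer $d\geq0$, then $\Delta(\cE_n,\cG_n)\to0$.
\end{corollary}

Theorem \ref{thm:upper} is proved in Subsections
\ref{sub:states}--\ref{sub:compare}, Theorem \ref{thm:gwn} in Subsection
\ref{sub:gwn} and the Appendix, and Theorem \ref{thm:lower} in Section
\ref{sec:lower}. Section \ref{sec:lower} does not depend on Subsection
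\ref{sub:gwn}.

\paragraph{Further notation.}
From now on $\Theta=\Theta_1(\alpha,M)$. This set shrinks as $\alpha$ grows,
so we may assume $1/2<\alpha\leq1$, except in Subsection \ref{sub:gwn} and the
Appendix, where we assume $1<\alpha<3/2$. Constants $C$ depend only on
$\alpha$ and $M$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm and
$\|f\|^2=(2\pi)^{-1}\int_{-\pi}^\pi|f|^2$. The Cauchy--Schwarz inequality,
applied to $\sum_k|a_k|$ and to $\sum_k|a_k|\min(2,|k||\omega-\omega'|)$,
shows that the continuous version of $a\in\Theta$ satisfies
\begin{equation}
a\leq C,\qquad|a(\omega)-a(\omega')|\leq C|\omega-\omega'|^{\alpha-1/2}.
\label{eq:holder}
\end{equation}
For probability measures with densities $f,g$, let
$K(P,Q)=\int(f-g)\log(f/g)$ be the symmetrized Kullback--Leibler divergence.
It is additive over products, and Pinsker's inequality gives
\begin{equation}
\|P-Q\|_1^2\leq K(P,Q).\label{eq:pinsker}
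\end{equation}

\section{Upper informativity bound}

\subsection{Distance of states in terms of symbols}\label{sub:states}

The following lemma contains all the quantum theory that we need.

\begin{lemma}\label{lem:quantum}
Let $A,A'\geq(1+M^{-1})I$ be Hermitian $n\times n$ matrices.
\begin{enumerate}
\item[(i)] $\|\fN_n(0,A)-\fN_n(0,A')\|_1\leq M\|A-A'\|_2$.
\item[(ii)] For each isometry $V:\bC^m\to\bC^n$ there is a channel,
independent of $A$, which takes $\fN_n(0,A)$ to $\fN_m(0,V^*AV)$.
\item[(iii)] If $A=\diag(\lambda_1,\dots,\lambda_n)$, then $\fN_n(0,A)$ is
diagonal in the number basis, and its diagonal is $\bigotimes_j\Geo(p(\lambda_j))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q=(A-I)/2$. Let $\nu_A$ be the complex normal law on $\bC^n$ with density
$\pi^{-n}(\det Q)^{-1}\exp(-\langle z,Q^{-1}z\rangle)$. Under $\nu_A$, the
variable $\sqrt2\operatorname{Im}\langle u,z\rangle$ is
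$N(0,\langle u,Qu\rangle)$. Integrating \eqref{eq:weyl} therefore gives
\eqref{eq:char}, so that
\begin{equation}
\fN_n(0,A)=\int|\psi_z\rangle\langle\psi_z|\,\nu_A(dz).\label{eq:mixture}
\end{equation}

(i) By \eqref{eq:mixture}, the trace distance is at most
$\|\nu_A-\nu_{A'}\|_1$. Let $Q'=(A'-I)/2$. Since $Q,Q'\geq(2M)^{-1}I$,
\[
K(\nu_A,\nu_{A'})=\Tr\,(Q-Q')(Q'^{-1}-Q^{-1})
=\|Q'^{-1/2}(Q-Q')Q^{-1/2}\|_2^2\leq M^2\|A-A'\|_2^2 .
\]
Now apply \eqref{eq:pinsker}.

(ii) Choose a unitary matrix $U$ whose first $m$ rows form $V^*$. By
\eqref{eq:overlap}, the map $\psi_z\mapsto\psi_{Uz}$ extends to a unitary
operator on Fock space. Apply this operator and trace out the last $n-m$
modes. The resulting channel sends $|\psi_z\rangle\langle\psi_z|$ to
$|\psi_{V^*z}\rangle\langle\psi_{V^*z}|$. If $z$ has law $\nu_A$, then $V^*z$
has law $\nu_{V^*AV}$, and \eqref{eq:mixture} gives the claim.

(iii) The integral \eqref{eq:mixture} factors over the modes. For one mode,
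with $q=(\lambda-1)/2$, rotation invariance makes the off-diagonal entries
vanish. The diagonal entries are
\[
\int_0^\infty\frac{e^{-t}t^x}{x!}\,\frac{e^{-t/q}}{q}\,dt
=\frac{q^x}{(1+q)^{x+1}}=(1-p(\lambda))\,p(\lambda)^x.\qedhere
\]
\end{proof}

Let $\Lambda_n(a)=\diag(J_{1,n}(a),\dots,J_{n,n}(a))$. By (iii), $\cF_n$ is
exactly equivalent to the family $(\fN_n(0,\Lambda_n(a)),\,a\in\Theta)$: in
one direction prepare $e_x$ on observing $x$, and in the other measure in the
number basis. For $a\in\Theta$, both $\Lambda_n(a)$ and $A_n(a)$ are at least
$(1+M^{-1})I$, the latter because
$\langle x,A_n(a)x\rangle=(2\pi)^{-1}\int|\sum_tx_te^{-it\omega}|^2a(\omega)\,d\omega$.
Compression by an isometry preserves this bound. Hence (i) and (ii) give
\begin{align}
\delta(\cF_m,\cE_n)&\leq M\sup_{a\in\Theta}\|V^*\Lambda_m(a)V-A_n(a)\|_2
&&\text{for any isometry }V:\bC^n\to\bC^m,\label{eq:FE}\\
\delta(\cE_n,\cF_m)&\leq M\sup_{a\in\Theta}\|V^*A_n(a)V-\Lambda_m(a)\|_2
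&&\text{for any isometry }V:\bC^m\to\bC^n.\label{eq:EF}
\end{align}
Also, (i) and (iii) show that for $\lambda_j,\lambda_j'\geq1+M^{-1}$,
\begin{equation}
\Bigl\|\bigotimes_j\Geo(p(\lambda_j))-\bigotimes_j\Geo(p(\lambda'_j))\Bigr\|_1^2
\leq M^2\sum_j(\lambda_j-\lambda_j')^2.\label{eq:geo}
\end{equation}

\subsection{Approximation of Toeplitz matrices}

Let $\tilde a_m(\omega)=\sum_{|k|<m/2}a_ke^{ik\omega}$. For $a\in\Theta$,
Parseval's identity gives
\begin{equation}
\|a-\tilde a_m\|^2\leq Cm^{-2\alpha},\qquad\|\tilde a_m'\|^2\leq Cm^{2-2\alpha}.
\label{eq:parseval}
\end{equation}
Since $\|A_n(f)\|_2^2\leq n\|f\|^2$ for every $f$, it follows that
\begin{equation}
\|A_n(a)-A_n(\tilde a_m)\|_2^2\leq Cm^{1-2\alpha}\qquad\text{for }n\leq2m.
\label{eq:trunc}
\end{equation}

\begin{lemma}\label{lem:sample}
Let $l\in\{m,m+1\}$ and $a\in\Theta$. For arbitrary points $\omega_j\in I_{j,l}$,
\[
\sum_{j=1}^l\bigl(\tilde a_m(\omega_j)-J_{j,l}(a)\bigr)^2\leq Cm^{1-2\alpha}.
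\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\bigl(\tilde a_m(\omega_j)-J_{j,l}(\tilde a_m)\bigr)^2\leq\frac{2\pi}l\int_{I_{j,l}}|\tilde a_m'|^2,
\qquad
J_{j,l}(\tilde a_m-a)^2\leq\frac l{2\pi}\int_{I_{j,l}}|\tilde a_m-a|^2 .
\]
Sum over $j$ and use \eqref{eq:parseval}.
\end{proof}

Let $\tilde A_m(a)$ be the $m\times m$ circulant whose $(s,t)$ entry is $a_k$
if $t-s\equiv k\pmod m$ with $|k|<m/2$, and zero if there is no such $k$. Each
$I_{j,m}$ contains exactly one multiple $\omega_j$ of $2\pi/m$. The vectors
$m^{-1/2}(e^{it\omega_j})_{t=1}^m$ are the columns of a unitary matrix $U_m$,
and they are eigenvectors of $\tilde A_m(a)$ with eigenvalues
$\tilde a_m(\omega_j)$. Thus Lemma \ref{lem:sample} yields
\begin{equation}
\|U_m^*\tilde A_m(a)U_m-\Lambda_m(a)\|_2^2\leq Cm^{1-2\alpha}.\label{eq:dft}
\end{equation}
We use the circulant only as an intermediate matrix, so its positivity plays
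no role.

\begin{proposition}\label{prop:cut}
For all $n,r\geq1$ we have $\delta(\cF_{n+r},\cE_n)\leq Cr^{1/2-\alpha}$.
\end{proposition}

\begin{proof}
Put $m=n+r$, and let $V_0:\bC^n\to\bC^m$ be the inclusion of the first $n$
coordinates. The corner $V_0^*\tilde A_m(a)V_0$ agrees with $A_n(\tilde a_m)$
at all positions with $|t-s|\leq m/2$. At the other positions
$A_n(\tilde a_m)$ vanishes, while the corner contains each $a_k$, $|k|<m/2$,
exactly $(|k|-r)_+$ times. Therefore
\[
\|V_0^*\tilde A_m(a)V_0-A_n(\tilde a_m)\|_2^2\leq\sum_{|k|>r}|k||a_k|^2\leq Mr^{1-2\alpha}.
\]
Compression by an isometry does not increase $\|\cdot\|_2$, and $m\geq r$.
With \eqref{eq:trunc} and \eqref{eq:dft} we get
$\|V^*\Lambda_m(a)V-A_n(a)\|_2\leq Cr^{1/2-\alpha}$ for $V=U_m^*V_0$. Now use
\eqref{eq:FE}.
\end{proof}

\subsection{Comparing geometric regression models}\label{sub:compare}

We will repeatedly use the following consequence of Fubini's theorem. Let $X$
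and $X'$ be independent, with laws $R$ and $P$. If $X''$ is obtained by
applying to $X'$ a Markov kernel $\Phi_X$ that depends on $X$, then for any
law $Q$,
\begin{equation}
\|\mathcal L(X,X'')-R\otimes Q\|_1=\E\,\|\Phi_X(P)-Q\|_1.\label{eq:plugin}
\end{equation}

\begin{lemma}\label{lem:one}
$\delta(\cF_n,\cF_{n+1})\to0$. Hence $\delta(\cF_n,\cF_{n+r})\to0$ for each
fixed $r\geq1$.
\end{lemma}

\begin{proof}
For $j\leq n$ the intervals $I_{j,n}$ and $I_{j,n+1}$ have a common point
$\omega_j$. Applying Lemma \ref{lem:sample} twice at these points gives
\[
\sum_{j=1}^n\bigl(J_{j,n}(a)-J_{j,n+1}(a)\bigr)^2\leq Cn^{1-2\alpha}.
\]
By \eqref{eq:geo}, the law of the data $X=(X_1,\dots,X_n)$ in $\cF_n$ is
within $Cn^{1/2-\alpha}$ of the law of the first $n$ observations in
$\cF_{n+1}$.

It remains to supply the last observation, whose parameter is
$\lambda=J_{n+1,n+1}(a)$. Put $\ell=\lceil\sqrt n\rceil$ and
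\[
\hat\lambda=\max\Bigl\{1+M^{-1},\ \ell^{-1}\sum_{j>n-\ell}(2X_j+1)\Bigr\}.
\]
By \eqref{eq:holder}, the average has bias at most $C(\ell/n)^{\alpha-1/2}$
and variance at most $C/\ell$. So $\E|\hat\lambda-\lambda|\to0$ uniformly on
$\Theta$. Given $X$, draw $X_{n+1}$ from $\Geo(p(\hat\lambda))$. By
\eqref{eq:plugin} and \eqref{eq:geo}, the law of $(X,X_{n+1})$ is within
$M\,\E|\hat\lambda-\lambda|$ of $\mathcal L(X)\otimes\Geo(p(\lambda))$. This
proves the first claim, and the triangle inequality gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
For fixed $r$, Lemma \ref{lem:one} and Proposition \ref{prop:cut} give
\[
\delta(\cF_n,\cE_n)\leq\delta(\cF_n,\cF_{n+r})+\delta(\cF_{n+r},\cE_n)
\leq o(1)+Cr^{1/2-\alpha}.
\]
Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\subsection{Geometric regression and white noise}\label{sub:gwn}

This subsection is entirely classical. Recall that here $1<\alpha<3/2$. Thus
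$\|a'\|^2\leq M$, and \eqref{eq:holder} holds with exponent
$\beta=\alpha-1/2\in(1/2,1)$. Fix a compact interval $T\subset(0,\infty)$
containing the values of $\arccosh a$ for all $a\in\Theta$.

For $\theta\in T$, the law $\Geo(p(\cosh\theta))$ has mean
$q(\theta)=(\cosh\theta-1)/2$, standard deviation
$\sigma(\theta)=(\sinh\theta)/2$ and canonical parameter
$\tau(\theta)=\log p(\cosh\theta)$. These satisfy
\begin{equation}
q'=\sigma,\qquad\tau'=1/\sigma,\qquad\sigma^2=q(1+q).\label{eq:param}
\end{equation}
The centered cumulant generating function of this law is at most $Ct^2$ for
$|t|\leq1/C$. Hence, if $S$ is a sum of $k$ independent geometric variables
with parameters in $T$, not necessarily equal, then for each $c>0$
\begin{equation}
\E\exp\bigl(c|S-\E S|/\sqrt k\bigr)\leq2e^{Cc^2}\qquad\text{once }\sqrt k\geq Cc.
\label{eq:exp}
\end{equation}
Let $P_{k,\theta}$ be the law of $S$ when all the parameters equal $\theta$,
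and let $Q_{k,\theta}=N(\sqrt k\,\theta,1)$.

\begin{lemma}\label{lem:local}
There is $k_0=k_0(\alpha,M)$ with the following property. Given $N\geq1$,
integers $k_1,\dots,k_N\geq k_0$ and $v\in T^N$, there are Markov kernels, one
in each direction, which carry each of
\[
\bigotimes_{b=1}^NP_{k_b,\theta_b}\qquad\text{and}\qquad\bigotimes_{b=1}^NQ_{k_b,\theta_b}
\]
to within $L^1$ distance $C\bigl(\sum_b(\theta_b-v_b)^2\bigr)^{1/2}$ of the
other, for all $\theta\in T^N$ with $\max_bk_b(\theta_b-v_b)^2\leq1$.
\end{lemma}

\begin{proof}
Consider one coordinate and omit the index $b$. Lemma \ref{lem:coupling}
provides a joint law $\mu$ of $S\sim P_{k,v}$ and $Z\sim N(0,1)$ such that
$\xi=(S-kq(v))/(\sigma(v)\sqrt k)$ satisfies $\|\xi-Z\|_{L^4}\leq Ck^{-1/2}$.
Put $t=\theta-v$ and $u=\sqrt k\,t$, so that $|u|\leq1$. Let
\[
L=\frac{dP_{k,\theta}}{dP_{k,v}}(S),\qquad
L'=\frac{dQ_{k,\theta}}{dQ_{k,v}}(Z+\sqrt k\,v)=e^{uZ-u^2/2}.
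\]
The exponential family form of $P_{k,\theta}$, together with \eqref{eq:param}
and Taylor's formula, gives
\begin{align*}
\log L&=\sigma(v)\sqrt k\,\xi\,\bigl(\tau(\theta)-\tau(v)\bigr)
-k\int_v^\theta\bigl(q(s)-q(v)\bigr)\tau'(s)\,ds\\
&=u\xi-u^2/2+O\bigl(\sqrt k\,t^2|\xi|+k|t|^3\bigr)
\;=\;u\xi-u^2/2+O\bigl(|t|(1+|\xi|)\bigr).
\end{align*}
For $k\geq k_0$, \eqref{eq:exp} now shows that $\|L+L'\|_{L^2}\leq C$ and
$\|\log L-\log L'\|_{L^4}\leq C|t|$. Since
$|L-L'|\leq(L+L')|\log L-\log L'|$, the Cauchy--Schwarz inequality yields
\[
K(L\mu,L'\mu)=\E_\mu\,(L-L')(\log L-\log L')\leq Ct^2 .
\]
By additivity and \eqref{eq:pinsker}, the laws $\bigotimes_bL_b\mu_b$ and
$\bigotimes_bL'_b\mu_b$ are within the stated distance.

Under the first of these laws, $(S_b)$ has law $\bigotimes_bP_{k_b,\theta_b}$.
Under the second, $(Z_b+\sqrt{k_b}\,v_b)$ has law
$\bigotimes_bQ_{k_b,\theta_b}$. Multiplication by $L_b$ does not change the
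conditional law of $Z_b$ given $S_b$, and multiplication by $L_b'$ does not
change that of $S_b$ given $Z_b$. These conditional laws do not depend on
$\theta$. Combined with the shifts by $\sqrt{k_b}\,v_b$, they are the required
kernels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwn}]
Set
\[
\varepsilon=\frac{2\beta-1}{8\beta+4}\in(0,1/12),\qquad
k=\lceil n^{1/2-\varepsilon}\rceil,\qquad\ell=\lceil n^{3\varepsilon}\rceil .
\]
Then both $(\ell k)^{-1/2}$ and $(\ell k/n)^\beta$ are $O(n^{-1/4-\varepsilon})$.

\textbf{Step 1: block sums.} Group the intervals $I_{j,n}$ into
$N=\lfloor n/k\rfloor$ consecutive blocks, the $b$-th consisting of
$k_b\in[k,2k]$ intervals. Let $\bar a$ be the step function which equals, on
each block, the mean of $a$ there. Write this mean as $\cosh\theta_b$. As in
the proof of Lemma \ref{lem:sample}, $\|a-\bar a\|\leq C(k/n)\|a'\|$, so that
\[
n\|a-\bar a\|^2\leq Ck^2/n\to0 .
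\]
Replacing $a$ by $\bar a$ therefore changes the laws in $\cF_n$ and $\cG_n$ by
$o(1)$ in $L^1$. For $\cF_n$ this follows from \eqref{eq:geo}. For $\cG_n$ it
follows from \eqref{eq:pinsker}, since there
$K=n\|\arccosh a-\arccosh\bar a\|^2\leq Cn\|a-\bar a\|^2$. After the
replacement, the block sums are sufficient in the first experiment and the
block increments of $Y$ in the second. Rescaling the increments, we are left
to compare
\[
\text{independent }S_b\sim P_{k_b,\theta_b}\qquad\text{with}\qquad
\text{independent }Y_b\sim Q_{k_b,\theta_b},\qquad b=1,\dots,N.
\]

\textbf{Step 2: estimation.} From the blocks of one parity, observed in either
form, we estimate $\theta_b$ for the blocks of the other parity. For each such
$b$, pool the $\ell$ nearest observed blocks $b'$. The ratio
$1+2\sum S_{b'}/\sum k_{b'}$ estimates $\cosh\theta_b$, and
$\sum\sqrt{k_{b'}}\,Y_{b'}/\sum k_{b'}$ estimates $\theta_b$. By
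\eqref{eq:holder} the bias is $O((\ell k/n)^\beta)$. By \eqref{eq:exp}, or by
the normal tail bound, the random error exceeds $2(\ell k)^{-1/2}\log n$ with
probability at most $C/n$.

In the first case, project the estimate onto $\cosh T$ and take $\arccosh$. In
both cases, round to the nearest point of a finite $n^{-1}$-net of $T$. Since
$N/n\to0$, the resulting estimates $\hat\theta_b$ satisfy
\[
\max_b|\hat\theta_b-\theta_b|\leq\gamma_n:=Cn^{-1/4-\varepsilon}\log n
\]
with probability tending to one, uniformly on $\Theta$. Note that
$k\gamma_n^2\to0$ and $N\gamma_n^2\to0$.

\textbf{Step 3: exchange.} Keep the odd $S_b$, and use them to estimate
$\theta_b$ for even $b$. Apply the kernels of Lemma \ref{lem:local}, with
$v=\hat\theta$, to the even blocks. By \eqref{eq:plugin}, this turns the even
$S_b$ into the even $Y_b$, or conversely, with $L^1$ error at most
$C(N\gamma_n^2)^{1/2}+o(1)=o(1)$. So the experiment $(S_b)$ is asymptotically
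equivalent to the one with $S_b$ at odd and $Y_b$ at even places. Next keep
the even $Y_b$, and exchange the odd blocks in the same way. This shows that
the mixed experiment is asymptotically equivalent to $(Y_b)$.
\end{proof}

\section{Lower informativity bound}\label{sec:lower}

\subsection{Periodization of Toeplitz matrices}

We return to $1/2<\alpha\leq1$. The idea is to close the time series into a
circle by mixing its last $r$ modes with its first $r$ modes. The mixing
weights vary slowly, so that the covariances are nearly preserved across the
seam.

\begin{proposition}\label{prop:fold}
For $1\leq r\leq m$ we have $\delta(\cE_{m+r},\cF_m)\leq Cr^{1/2-\alpha}$.
\end{proposition}

\begin{proof}
Put $n=m+r$, and define a window on $\bZ$ by
\[
w_t=\begin{cases}
\sin(\pi t/(2r)),&0\leq t\leq r,\\
1,&r\leq t\leq m,\\
\cos(\pi(t-m)/(2r)),&m\leq t\leq n,\\
0,&\text{otherwise.}
\end{cases}
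\]
All congruences below are modulo $m$. Since $\sin^2+\cos^2=1$, we have
$\sum_{t\equiv s}w_t^2=1$ for every $s$. Hence the $n\times m$ matrix $V_1$
with entries $(V_1)_{ts}=w_t\mathbf 1\{t\equiv s\}$ is an isometry.

If $s'-s\equiv k$ with $|k|<m/2$, the $(s,s')$ entry of
$V_1^*A_n(\tilde a_m)V_1$ is
\[
a_k\sum_{t\equiv s}w_tw_{t+k}=a_k(1-\eta_{s,k}),\qquad\text{where}\quad
\eta_{s,k}=\frac12\sum_{t\equiv s}(w_{t+k}-w_t)^2 .
\]
If there is no such $k$, the entry is zero. Here $0\leq\eta_{s,k}\leq1$,
because $w\geq0$. The window has total variation $2$ and increments at most
$2/r$ in absolute value, so
\[
\sum_t|w_{t+k}-w_t|\leq2|k|,\qquad\max_t|w_{t+k}-w_t|\leq\min(1,2|k|/r).
\]
As $0<2\alpha-1\leq1$, it follows that
\[
\sum_{s=1}^m\eta_{s,k}^2\leq\sum_{s=1}^m\eta_{s,k}
\leq|k|\min(1,2|k|/r)\leq2|k|^{2\alpha}r^{1-2\alpha}.
\]
Consequently
\[
\|V_1^*A_n(\tilde a_m)V_1-\tilde A_m(a)\|_2^2
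=\sum_{|k|<m/2}|a_k|^2\sum_{s=1}^m\eta_{s,k}^2\leq2Mr^{1-2\alpha}.
\]
With \eqref{eq:trunc} and \eqref{eq:dft} we get
$\|V^*A_n(a)V-\Lambda_m(a)\|_2\leq Cr^{1/2-\alpha}$ for $V=V_1U_m$. Now use
\eqref{eq:EF}.
\end{proof}

\subsection{Proof of the lower informativity bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For fixed $r$ and $n\geq2r$, Proposition \ref{prop:fold} and Lemma
\ref{lem:one} give
\[
\delta(\cE_n,\cF_n)\leq\delta(\cE_n,\cF_{n-r})+\delta(\cF_{n-r},\cF_n)
\leq Cr^{1/2-\alpha}+o(1).
\]
Let $n\to\infty$ and then $r\to\infty$. The statement about $\Delta$ follows
with Theorem \ref{thm:upper}.
\end{proof}

\appendix
\section{Appendix}

\subsection{A coupling for the negative binomial distribution}

We use the notation of Subsection \ref{sub:gwn}. The function $\kappa$ below
is a Stein kernel. Smoothing a lattice variable by a uniform one, and bounding
a coupling error by the moments of $\kappa-1$, are both taken from \cite{Ch};
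see also \cite[Proposition 3.4]{LNP}. For the quantile coupling, the bound
requires only one integration by parts.

\begin{lemma}\label{lem:coupling}
Let $v\in T$ and $k\geq1$, and write $q=q(v)$, $\sigma=\sigma(v)$. There is a
coupling of $S\sim P_{k,v}$ and $Z\sim N(0,1)$ such that
\[
\Bigl\|\frac{S-kq}{\sigma\sqrt k}-Z\Bigr\|_{L^4}\leq Ck^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $U$ be uniform on $(-1/2,1/2)$ and independent of $S$. Let $y(s)$ and
$z(s)$, $0<s<1$, be the quantile functions of $(S+U-kq)/(\sigma\sqrt k)$ and of
$N(0,1)$. We regard them as random variables on $(0,1)$, and recover $S$ by
rounding $S+U$. Since $|U|\leq1/2$, it suffices to show that $D=y-z$ satisfies
$\|D\|_{L^4}\leq Ck^{-1/2}$.

The function $y$ is continuous and piecewise linear. Both $y$ and $z$ are
increasing with integral zero, so $F(s)=\int_s^1y$ and $G(s)=\int_s^1z$ are
positive. For the normal law $Gz'=1$. Put $\kappa=Fy'$. Then $(F-G)'=-D$, and
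by the arithmetic--geometric mean inequality
\[
(F-G)D'=\kappa+1-\kappa\frac GF-\frac FG\leq(\sqrt\kappa-1)^2\leq(\kappa-1)^2 .
\]
Both laws have exponential tails. Hence, at distance $h$ from an endpoint of
$(0,1)$, we have $D=O(\log(1/h))$ and $F+G=O(h\log(1/h))$. So integration by
parts produces no boundary terms, and
\[
\int_0^1D^4=3\int_0^1(F-G)D^2D'\leq3\|D\|_{L^4}^2\|\kappa-1\|_{L^4}^2 .
\]
Thus $\|D\|_{L^4}\leq\sqrt3\,\|\kappa-1\|_{L^4}$.

It remains to compute $\kappa$. The probabilities $\pi_j=P_{k,v}(\{j\})$
satisfy $(1+q)(j+1)\pi_{j+1}=q(j+k)\pi_j$, and telescoping gives
$\sum_{j\geq x}(j-kq)\pi_j=(1+q)x\pi_x$. Where $S=x$, the quantile function of
$S+U$ has slope $1/\pi_x$. Therefore
\[
k\sigma^2\kappa=(1+q)S-\int_{S-1/2}^{S+U}(t-kq)\,dt .
\]
Since $k\sigma^2=(1+q)kq$, we obtain $|\kappa-1|\leq C(|S-kq|+1)/k$. Finally,
$\|S-kq\|_{L^4}\leq C\sqrt k$, because $S-kq$ is a sum of $k$ independent
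centered variables with bounded fourth moments.
\end{proof}

\begin{thebibliography}{CMMP26}

\bibitem[BCLZ04]{BCLZ} L. D. Brown, A. V. Carter, M. G. Low and C.-H. Zhang.
Equivalence theory for density estimation, Poisson processes and Gaussian
white noise with drift. \emph{Ann. Statist.} 32:2074--2097, 2004.

\bibitem[BGN18]{BGN} C. Butucea, M. Gu\c{t}\u{a} and M. Nussbaum. Local
asymptotic equivalence of pure states ensembles and quantum Gaussian white
noise. \emph{Ann. Statist.} 46:3676--3706, 2018.

\bibitem[Cha12]{Ch} S. Chatterjee. A new approach to strong embeddings.
\emph{Probab. Theory Related Fields} 152:231--264, 2012.

\bibitem[CMMP26]{CMMP} S. Chen, A. A. Mele, F. A. Mele and J. Preskill. When
are bosonic Gaussian states classical to learn? arXiv:2609.26705, 2026.

\bibitem[Dav73]{D73} R. B. Davies. Asymptotic inference in stationary Gaussian
time-series. \emph{Adv. in Appl. Probab.} 5:469--497, 1973.

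\bibitem[GJ07]{GJ} M. Gu\c{t}\u{a} and A. Jen\v{c}ov\'a. Local asymptotic
normality in quantum statistics. \emph{Comm. Math. Phys.} 276:341--379, 2007.

\bibitem[Gla63]{Gl} R. J. Glauber. Coherent and incoherent states of the
radiation field. \emph{Phys. Rev.} 131:2766--2788, 1963.

\bibitem[GN98]{GN} I. Grama and M. Nussbaum. Asymptotic equivalence for
nonparametric generalized linear models. \emph{Probab. Theory Related Fields}
111:167--214, 1998.

\bibitem[GNZ10]{GNZ} G. K. Golubev, M. Nussbaum and H. H. Zhou. Asymptotic
equivalence of spectral density estimation and Gaussian white noise.
\emph{Ann. Statist.} 38:181--214, 2010.

\bibitem[Hol11]{Ho} A. S. Holevo. \emph{Probabilistic and Statistical Aspects
of Quantum Theory}. Second edition, Edizioni della Normale, Pisa, 2011.

\bibitem[Hol24]{Ho24} A. S. Holevo. On estimates of trace-norm distance
between quantum Gaussian states. arXiv:2408.11400, 2024.

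\bibitem[KG09]{KG} J. Kahn and M. Gu\c{t}\u{a}. Local asymptotic normality for
finite dimensional quantum systems. \emph{Comm. Math. Phys.} 289:597--652, 2009.

\bibitem[LC74]{LC} L. Le Cam. On the information contained in additional
observations. \emph{Ann. Statist.} 2:630--649, 1974.

\bibitem[LNP15]{LNP} M. Ledoux, I. Nourdin and G. Peccati. Stein's method,
logarithmic Sobolev and transport inequalities. \emph{Geom. Funct. Anal.}
25:256--306, 2015.

\bibitem[Mos09]{Mos} M. Mosonyi. Hypothesis testing for Gaussian states on
bosonic lattices. \emph{J. Math. Phys.} 50:032105, 2009.

\bibitem[NS25]{NS} M. Nussbaum and A. Szko{\l}a. Asymptotic inference in a
stationary quantum time series. arXiv:2512.01026, 2025.

\bibitem[Nus96]{N96} M. Nussbaum. Asymptotic equivalence of density estimation
and Gaussian white noise. \emph{Ann. Statist.} 24:2399--2430, 1996.

\bibitem[PB86]{PB} J. P. Princen and A. B. Bradley. Analysis/synthesis filter
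bank design based on time domain aliasing cancellation. \emph{IEEE Trans.
Acoust. Speech Signal Process.} 34:1153--1161, 1986.

\bibitem[Sud63]{Su} E. C. G. Sudarshan. Equivalence of semiclassical and
quantum mechanical descriptions of statistical light beams. \emph{Phys. Rev.
Lett.} 10:277--279, 1963.

\bibitem[Wic93]{Wi} M. V. Wickerhauser. Smooth localized orthonormal bases.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 316:423--427, 1993.

\end{thebibliography}

\end{document}
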